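\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\kk{\mathfrak{k}}
\def\cQ{{\cal Q}}
\def\Z{\mathbb{Z}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{Family Number and Little Higgs:\\
Anomaly Free Spectra for Any Extended Electroweak Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what gauge anomaly cancellation implies for the number of
families when the electroweak group is extended. The extended group, the
embedding and the fermion representations are arbitrary, subject only to the
usual quantization of electric charge. For any group that can hold one quark
family, the allowed family numbers are either all integers or exactly the
multiples of three. The second case occurs if and only if every representation
with quark-like charges has dimension divisible by nine. The unique such group
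of lowest rank is $SU(9)_L\times SU(9)_R$, and QCD is never asymptotically
free in this class. If hypercharge involves a $U(1)$ factor, as in the
simple-group and littlest Higgs models, one formula completes any quark sector
with standard leptons. For $SU(N)_L\times U(1)_X$ little Higgs models we give,
for every $N$, a family universal spectrum whose exotic states all get
renormalizable masses, and we prove that its Dynkin index per family is the
smallest possible.
\end{abstract}
\maketitle

\section{Introduction}

A little Higgs model enlarges the electroweak gauge group, so the fermions of
the Standard Model (SM) must be placed in new multiplets with no net anomaly.
Kong~\cite{K,K2} did this for the models of Kaplan and Schmaltz~\cite{KS}, and
more generally for $SU(N)_L\times U(1)_X$ with any $N>2$. As in the 331
models~\cite{331}, his anomalies cancel between families, because there are as
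many families as colors. Ref.~\cite{K} raises two wider questions. Can other
little Higgs models, such as the $SU(5)/SO(5)$ model~\cite{ltH}, be completed?
And does anomaly cancellation explain why there are three families?

Later work has mostly gone group by group, with the allowed multiplets fixed in
advance. The three-family argument has been made for all $SU(N)_L$~\cite{FHK}
and remains a motivation for 331 models~\cite{CFH}. On the other hand,
one-family spectra are known for $N=3$~\cite{PFS} and $N=4$~\cite{PS}, and
there are extensive lists of anomaly free sets for these two
groups~\cite{lists}. An anomaly free version of the littlest Higgs with
T-parity was built in Ref.~\cite{CHPS}. Computer surveys cover large
representations of unified groups~\cite{F} and bifundamental
spectra~\cite{SK}. We know of no result that covers all electroweak groups and
all representations.

Here we give such a result. Theorem~1 shows that the only restriction
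anomalies can add to the number of quark families is a factor of three, and it
identifies the groups for which they are the reason for triplication. It also
completes the quark sector of any model whose hypercharge involves a $U(1)$
factor. Theorem~2 finds the smallest group that needs three families.
Theorem~3 returns to the models of Ref.~\cite{K} and gives their minimal family
universal completion.

\section{The \boldmath $SU(N)_L\times U(1)_X$ little Higgs models}

All fermions are left-handed, and the electric charge is $\cQ=T_3+Y$. We write
${\bf 2}_y$ and ${\bf 1}_y$ for a weak doublet and a singlet of hypercharge
$y$. In the models of this section $Y=Y_0+X$, with $Y_0$ in $su(N)$. Let $F$ be
the defining representation, with $X$ chosen so that
\beq \label{F}
F\;\to\;{\bf 2}_0+\sum_{a=1}^{N-2}{\bf 1}_{z_a}\;,\qquad z_a\in\tfrac12+\Z\;.
\eeq
For any $R$, put $R_y=R\otimes{\bf 1}_y$. In particular $\bar F_y$ means
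$\bar F\otimes{\bf 1}_y$.

The scalars come in pairs $\Phi_a,\Phi'_a$ of type $F_{-z_a}$. They have fixed
norms, and both members of a pair have VEVs along the $a$-th singlet. The quark
multiplet $F_{1/6}$ contains the heavy top if $z_1=\frac12$. The three models
tabulated in Ref.~\cite{K} have $z=(\frac12)$, $(\frac12,\frac12)$ and
$(\frac12,-\frac12)$. They use one $F_{1/6}$ and two $\bar F_{1/6}$ for the
quarks, three $F_{-1/2}$ for the leptons, and $SU(N)_L$ singlets.

The many cancellations in those tables come down to a single condition, which
we will use later.

\medskip\noindent{\bf Lemma.} {\it A spectrum of
$SU(3)_C\times SU(N)_L\times U(1)_X$ that reduces to SM families plus
vectorlike states is anomaly free if and only if its $[SU(N)_L]^3$ anomaly $A$
vanishes.}

\medskip\noindent{\it Proof.} For a generator $x$ with components $(C,W,\xi)$,
gauge invariance gives $\Tr\,x=a_0\xi$ and
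\[
\Tr\,x^3=A\,{\rm tr}\,W^3+a_1{\rm tr}\,C^3+a_2\,\xi\,{\rm tr}\,C^2
+a_3\,\xi\,{\rm tr}\,W^2+a_4\,\xi^3 .
\]
Both traces vanish on SM generators. These have $W=w+\xi Y_0$ with $w$ in
$su(2)_L$, so that ${\rm tr}\,W^2={\rm tr}\,w^2+\xi^2{\rm tr}\,Y_0^2$. If
$A=0$, comparing coefficients gives $a_0=a_1=a_2=a_3=0$, and then $a_4=0$.
\hfill$\square$

\section{Gauge anomaly Vs family number --- the general setting}

Let the gauge algebra now be $su(3)_C\oplus\kk$. Here $\kk$ is the Lie algebra
of any compact group, with any embedding of $su(2)_L\oplus u(1)_Y$.

A {\it spectrum} is any finite dimensional representation in which states of
color triality $\tau$ have charges in $\frac23\tau+\Z$. This is the usual rule
that color singlets have integer charge. A spectrum is {\it anomaly free} if
$\Tr\,x=\Tr\,x^3=0$ for every generator $x$, and if there is no Witten
anomaly~\cite{W}. The latter means that the total Dynkin index is even for each
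symplectic factor, including $su(2)$. Defining representations of unitary and
symplectic algebras have index 1.

A spectrum has {\it $n$ quark families} if its colored states reduce to
\[
n\,\big[({\bf 3},{\bf 2}_{1/6})+(\bar{\bf 3},{\bf 1}_{-2/3})
+(\bar{\bf 3},{\bf 1}_{1/3})\big]
\]
plus a vectorlike (self-conjugate) set. Negative $n$ stands for mirror
families. The spectrum is {\it standard} if, in addition, its color singlets
reduce to $n\,[{\bf 2}_{-1/2}+{\bf 1}_1]$ plus a vectorlike set. We call $n$
{\it allowed} if some anomaly free spectrum has $n$ quark families.

Two integers describe the embedding.
\begin{itemize}
\item If anomalies are ignored, the possible $n$ are closed under addition and
change of sign, so they are the multiples of some integer $d$. We assume $d>0$,
since otherwise there are no chiral quarks. The models of Refs.~\cite{KS,ltH}
have $d=1$.
\item Call a representation of $\kk$ {\it quark-like} if all its charges lie in
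$\frac23+\Z$. Let $m$ be the greatest common divisor of the dimensions of all
quark-like representations.
\end{itemize}

\noindent{\bf Theorem 1.} {\it
\begin{enumerate}
\item[(a)] Suppose $Y$ does not lie in the semisimple part of $\kk$. Then
$m=1$. Any spectrum of color triplets and antitriplets with $n$ quark families
can be made standard and anomaly free by adding color singlets and at most one
SM-vectorlike pair of quarks.
\item[(b)] For every $\kk$, all multiples of $3d$ are allowed. If $9\nmid m$,
all multiples of $d$ are allowed.
\item[(c)] If $9\mid m$, every allowed $n$ is a multiple of three.
\end{enumerate}
In particular, if $\kk$ can hold a single quark family, then
\beq \label{main}
\{\mbox{allowed } n\}=\begin{cases}\;\;\Z & \mbox{if } 9\nmid m\;,\\
3\Z & \mbox{if } 9\mid m\;.\end{cases}
\eeq}

The proofs use {\it virtual} representations, that is, formal differences of
representations. A term $-R$ in a spectrum is to be read as $\bar R$. This
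changes neither $\Tr\,x$, nor $\Tr\,x^3$, nor the parity of any index, nor the
net chiral content.

Write $t_k(R)=\Tr_R\,x^k$, so that
\beq \label{prod}
t_k(R\otimes S)=\sum_j\binom kj\,t_j(R)\,t_{k-j}(S)\;.
\eeq
The Adams operation $\psi^k$ multiplies every weight by $k$. By Newton's
identities $\psi^kR$ is an integer polynomial, of total degree $k$, in the
exterior powers of $R$. It is thus a virtual representation, of the same
dimension as $R$.

Given a spectrum with $n$ quark families, write its color triplets as
$({\bf 3},P_+)$ and its antitriplets as $(\bar{\bf 3},\bar P_-)$. Then
$P=P_+-P_-$ is quark-like. The vectorlike pairs cancel in it, leaving
\beq \label{P}
P\;\to\;n\,({\bf 2}_{1/6}-{\bf 1}_{2/3}-{\bf 1}_{-1/3})\;.
\eeq
In particular $t_0(P)=0$. Conversely, any quark-like $P$ obeying Eq.~(\ref{P})
gives a spectrum $({\bf 3},P)$ with $n$ quark families. If also $t_1(P)=0$,
Eq.~(\ref{prod}) shows that the only perturbative anomaly of $({\bf 3},P)$ is
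$3\,t_3(P)$.

\section{Anomaly free spectra for any electroweak group}

\noindent{\it Proof of Theorem 1(a).} Choose a linear function $X$ on $\kk$
that vanishes on the semisimple part and has $X(Y)=1$. Then $yX$ is a one
dimensional representation ${\bf 1}_y$ of $\kk$. Since ${\bf 1}_{2/3}$ is
quark-like, $m=1$.

The function $\lambda=t_1(P)$ also defines a one dimensional representation
$D$, and $\lambda(Y)=0$ by Eq.~(\ref{P}). If $\lambda\ne0$, add
${\bf 1}_{2/3}-D_{2/3}$ to $P$. This is one SM-vectorlike pair of quarks, and
it makes $t_1(P)=0$.

Now put $B=2\,({\bf 1}_{-1/3})+{\bf 1}_{2/3}$ and take
\beq \label{compl}
V=({\bf 3},P)+({\bf 1},\bar P\otimes B)\;.
\eeq
We have $t_0(B)=3$ and $t_1(B)=0$. By Eq.~(\ref{prod}) the leptons have $t_1=0$
and $t_3=-3\,t_3(P)$, which cancels the quark anomaly. For each simple factor
of $\kk$, the index of $V$ is six times that of $P$, hence even. Finally,
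\[
\bar P\otimes B\;\to\;n\,\big[\,2\,({\bf 2}_{-1/2})+{\bf 2}_{1/2}
-2\,({\bf 1}_{-1})-{\bf 1}_1-3\,({\bf 1}_0)\,\big]\;,
\]
which is $n$ lepton families plus vectorlike states. \hfill$\square$

\medskip
Eq.~(\ref{compl}) follows the pattern of trinification~\cite{tri} and of the
one-family 331 models~\cite{PFS}. The proof shows that the pattern works for
any group and any quark representations. It applies, for example, to the gauge
group $[SU(2)\times U(1)]^2$ of the $SU(5)/SO(5)$ model, whatever multiplets
hold the top partners.

\medskip\noindent{\it Proof of Theorem 1(b).} By part (a) we may assume that
$Y$ lies in the semisimple part. Setting all abelian charges to zero does not
change the SM content of any representation, so we may take $\kk$ semisimple.
Then $t_1$ always vanishes. In particular $\cQ$ is traceless on quark-like
representations, so $3\mid m$.

Choose $P$ obeying Eq.~(\ref{P}) with $n=d$, and a virtual quark-like $B$ of
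dimension $m$. Both $\bar P\otimes B$ and $\Lambda^3\bar P$ have integer
charges. Here
\[
\Lambda^3P=\Lambda^3P_+-\Lambda^2P_+\otimes P_-+P_+\otimes S^2P_--S^3P_-
=\tfrac16\big(P^3-3P\,\psi^2P+2\,\psi^3P\big).
\]
Because $t_0(P)=t_1(P)=0$, the first two terms of the last expression do not
contribute to $t_k$ for $k\le3$. Therefore
\beq \label{baryon}
t_2(\Lambda^3P)=3\,t_2(P)\;,\qquad t_3(\Lambda^3P)=9\,t_3(P)\;.
\eeq
For integers $k,p,q$, consider
\beq
V=k\,({\bf 3},P)+p\,({\bf 1},\Lambda^3\bar P)+q\,({\bf 1},\bar P\otimes B)\;,
\qquad 9p+mq=3k\;.
\eeq
It has $kd$ quark families, and $t_3(V)=(3k-9p-mq)\,t_3(P)=0$. Its index for
each simple factor of $\kk$ is that of $P$ times $3k+3p+mq=12p+2mq$, hence
even. The choice $(k,p,q)=(3,1,0)$ is always available. If $9\nmid m$, then
$\gcd(9,m)=3$, and there is a solution with $k=1$. \hfill$\square$

\medskip
Eq.~(\ref{baryon}) is the general form of the relation $N_f=N_c$. Leptons with
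the quantum numbers of antibaryons carry $N_c^2$ units of anomaly, while $N_f$
quark families carry $N_cN_f$ units of the opposite sign.

\section{\boldmath $SU(9)_L\times SU(9)_R$ and the groups that need three
families}

We next show that for $9\mid m$ no choice of multiplets evades the factor of
three. The closest earlier argument that we know concerns 't~Hooft matching.
Extending an observation of Preskill and Weinberg~\cite{PW}, Ciambriello {\it
et al.}~\cite{C} proved that color singlets cannot match the
$[SU(M)]^2U(1)_V$ anomaly of QCD with $M$ flavors if $M$ and $N_c$ share a
prime factor. As they do, we show that a multiplet contributes a multiple of
the prime, either through its anomaly coefficient or through its multiplicity.
Here there is no baryon number to use, and the group is arbitrary.

Let $v(c)$ denote the exponent of 3 in a rational number $c$, with
$v(0)=\infty$.

\medskip\noindent{\it Proof of Theorem 1(c).}

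{\it Step 1: reductions.} Since $m\ne1$, part (a) puts $Y$ in the semisimple
part, and we restrict to that part. Write $g=e^{2\pi i\cQ}=(g_1,g_2,\dots)$ in
the product of the simply connected simple factors. On each irreducible
multiplet of a spectrum, $g$ acts as a scalar, and hence so does each $g_i$. A
factor with non-central $g_i$ therefore acts trivially on every spectrum, and
we discard it.

Now each irreducible representation has a single {\it charge class} $c$ modulo
1. Define its {\it depth} as $\max(0,-v(c))$. Call a representation {\it basic}
if its highest weight is a fundamental weight, and call a tensor product of
basic representations a {\it monomial}. By induction on highest weights, each
irreducible representation is an integer combination of monomials of its own
charge class.

A basic representation of positive depth belongs to a factor whose center has
order divisible by 3, that is, to $su(M)$ or $e_6$. For $e_6$ these
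representations are ${\bf 27}$, ${\bf 351}$ and their conjugates. They have
depth at most 1 and dimension divisible by 27.

{\it Step 2: dimensions.} Consider a factor $su(M)$ whose defining
representation $F$ has charge class $\gamma$ and depth $s\ge1$. Put $r=v(M)$.
Tracelessness gives $M\gamma\in\Z$, so $r\ge s$.

Take $j=3^{s-1}$. Then $\Lambda^jF$ has depth 1, so $\psi^k\Lambda^jF$ is
quark-like for a suitable $k$. Its dimension is
\[
\binom Mj=\frac Mj\prod_{l=1}^{j-1}\frac{M-l}{l}\;,
\]
which has $v=r-s+1$, since $v(M-l)=v(l)$ for $l<j$. As $9\mid m$, we obtain
\beq \label{rs}
r\ge s+1\;.
\eeq
For general $j$, the identity $j\binom Mj=M\binom{M-1}{j-1}$ gives
$v(\dim\Lambda^jF)\ge r-v(j)$. The depth of $\Lambda^jF$ is $\max(0,s-v(j))$.
Including $e_6$, we conclude that for every basic representation $f$,
\beq \label{dim}
f\mbox{ has depth }u\ge1\quad\Longrightarrow\quad v(\dim f)\ge u+1\;.
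\eeq

{\it Step 3: anomalies of integer charged multiplets.} Let $A$ be the cubic
anomaly coefficient for the same factor, with $A(F)=1$. The standard
formula~\cite{BG} can be written as
\[
A(\Lambda^jF)=\binom{M-1}{j-1}\frac{(M-j)(M-2j)}{(M-1)(M-2)}\;.
\]
The denominator is prime to 3. If $\Lambda^jF$ has depth $u$, then $3^{s-u}$
divides both $j$ and $M$. Hence $v(A(\Lambda^jF))\ge2(s-u)$.

The anomaly of a monomial is a sum of terms $A(\Lambda^jF)\dim R'$, one for
each tensor factor $\Lambda^jF$, where $R'$ is the product of the other
factors. Suppose the monomial has integer charges. If $u=0$, the term has
$v\ge2s\ge s+1$. If $u\ge1$, then $R'$ also has depth $u$, so it contains a
basic factor of depth at least $u$. By Eq.~(\ref{dim}) the term then has
$v\ge2(s-u)+u+1\ge s+1$. Thus
\beq \label{lattice}
3^{s+1}\mid A(R)\qquad\mbox{for every $R$ with integer charges.}
\eeq

{\it Step 4: counting families.} Put $\delta(R)=4\,\Tr_R(\cQ\,T_3^2)$. Only the
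factors $su(M_i)$ with $M_i\ge3$ have cubic invariants, so
\[
\delta(R)=\sum_iA_i(R)\,\delta(F_i)\;.
\]
On $F_i$ the eigenvalues of $2T_3$ are integers, and those of $\cQ$ lie in
$\gamma_i+\Z$. Hence $v(\delta(F_i))\ge-s_i$, where $s_i\ge0$ is the depth of
$F_i$.

Split an anomaly free spectrum as $V_0+V_*$, the parts with zero and nonzero
color triality. One quark family has $\delta=1$, and vectorlike states have
$\delta=0$. So
\beq \label{count}
n=\delta(V_*)=-\delta(V_0)=-\sum_iA_i(V_0)\,\delta(F_i)\;.
\eeq
If $s_i\ge1$, Eq.~(\ref{lattice}) shows that the $i$-th term has $v\ge1$. If
$s_i=0$, we use $A_i(V_0)=-A_i(V_*)$. This is a multiple of 3, because color
representations of nonzero triality have dimension divisible by 3. Every term
in Eq.~(\ref{count}) therefore has $v\ge1$, and $3\mid n$. \hfill$\square$

\medskip
The second case of Eq.~(\ref{main}) does occur. Take
$\kk=su(9)_L\oplus su(9)_R$, with
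\beq \label{99}
{\bf 9}_L\to{\bf 2}_{1/6}+2\,({\bf 1}_{2/3})+5\,({\bf 1}_{-1/3})\;,\qquad
{\bf 9}_R\to3\,({\bf 1}_{2/3})+6\,({\bf 1}_{-1/3})\;.
\eeq
Hypercharge is traceless on both. The choice $P={\bf 9}_L-{\bf 9}_R$ obeys
Eq.~(\ref{P}) with $n=1$, so $d=1$. A quark-like monomial must contain some
$\Lambda^j{\bf 9}$ with $3\nmid j$, whose dimension is 9, 36 or 126. Hence
$m=9$.

Table~I shows a standard spectrum with three families. It is of the familiar
bifundamental type~\cite{SK}. What Theorem~1 adds is that no other multiplets,
however large, can give a family number prime to three.

\begin{center}\small
Table I. A three-family $SU(3)_C\times SU(9)_L\times SU(9)_R$ spectrum.\\[.05in]
\begin{tabular}{|c|r|r|r|l|}
\hline\hline
multiplets & $[SU(3)_C]^3$ & $[SU(9)_L]^3$ & $[SU(9)_R]^3$ &
\ electroweak states\\ \hline
$3\,({\bf 3},{\bf 9},{\bf 1})$ & $27$ & $9$ & $0$ &
$3({\bf 2}_{1/6}),\ 6({\bf 1}_{2/3}),\ 15({\bf 1}_{-1/3})$\\
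$3\,(\bar{\bf 3},{\bf 1},\bar{\bf 9})$ & $-27$ & $0$ & $-9$ &
$9({\bf 1}_{-2/3}),\ 18({\bf 1}_{1/3})$\\
$({\bf 1},\bar{\bf 9},{\bf 9})$ & $0$ & $-9$ & $9$ &
$6({\bf 2}_{-1/2}),\ 3({\bf 2}_{1/2}),\ 15({\bf 1}_1),\ 12({\bf 1}_{-1}),\
36({\bf 1}_0)$\\ \hline
Total & 0 & 0 & 0 & \\
\hline\hline
\end{tabular}
\end{center}

This example is large, and it has 27 quark flavors. Both its size and the loss
of asymptotic freedom are unavoidable.

\medskip\noindent{\bf Theorem 2.} {\it Suppose $9\mid m$.
\begin{enumerate}
\item[(a)] If $3\nmid d$, then $\kk$ has rank at least 16, with equality only
for $su(9)\oplus su(9)$.
\item[(b)] In every anomaly free spectrum with $n\ne0$, the one-loop QCD beta
function is positive.
\end{enumerate}}

\noindent{\it Proof.} We keep the reductions of Step 1. By Eq.~(\ref{rs}), a
factor $su(M)$ with a representation of positive depth has $9\mid M$.

(a) Suppose the rank is at most 16 and $\kk\ne su(9)\oplus su(9)$. Positive
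depth can then occur only in factors $e_6$ and in at most one $su(9)$. Let
$I(R)=2\,\Tr_R\,T_3^2$ be the weak isospin index, which is an integer. Let
$\iota=I({\bf 9})$ for that $su(9)$, or $\iota=0$ if there is none. We claim
that each basic $f$ of positive depth obeys
\beq \label{cong}
I(f)\equiv\iota\,\frac{\dim f}{9}\pmod 3\;.
\eeq
For $su(9)$, the dimensions $9,36,126$ go with the indices
$\iota,7\iota,35\iota$, so Eq.~(\ref{cong}) holds. For $e_6$ the right side
vanishes modulo 3. So does the left side: $e_6$ has no cubic invariant, so
$0=\delta(f)\in\pm\frac23I(f)+\Z$.

A quark-like monomial has the form $f\otimes R'$ with $f$ of positive depth.
Its index is $I(f)\dim R'+I(R')\dim f$, so it obeys Eq.~(\ref{cong}) too. By
linearity, so does $P$. But $\dim P=0$ and $I(P)=n$. Hence $3\mid d$, a
contradiction.

(b) Otherwise the total color index of the Weyl fermions is at most 33. Each
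color representation of nonzero triality occurs a multiple of nine times, and
all of them except ${\bf 3}$ and $\bar{\bf 3}$ have index at least 5. So $V_*$
consists of exactly nine triplets and nine antitriplets, and $P_\pm$ are
irreducible of dimension 9.

Each of $P_\pm$ has a tensor factor of positive depth, which belongs to $e_6$
or to $su(M)$ with $M\ge9$. Each is therefore a ${\bf 9}$ or $\bar{\bf 9}$ of
some $su(9)$. If both belong to the same $su(9)$, then $P_+=P_-$, because both
are quark-like, and $n=0$. If not, then $A(V_*)=\pm3$ for either factor, while
$9\mid A(V_0)$ by Eq.~(\ref{lattice}). The anomaly cannot cancel.
\hfill$\square$

\section{Family universal little Higgs models}

We return to $SU(N)_L\times U(1)_X$. Eq.~(\ref{compl}) gives a one-family
spectrum for all $N$ and $z_a$. A little Higgs model needs more than this: its
own scalars should make the extra fermions heavy, without spoiling collective
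symmetry breaking.

Table~II gives a spectrum that does so. It uses an antisymmetric tensor with
antifundamentals, as in Georgi's $SU(N)$ families~\cite{G}. For $N=3$ and
$z_1=\frac12$ it is a one-family model of Ref.~\cite{PFS}; see also
Ref.~\cite{PS} for $N=4$. If all $z_a=\pm\frac12$, it has no exotic electric
charges.

\begin{center}\small
Table II. One anomaly free family for any $N\ge3$. The labels $a,b$ run from 1
to $N-2$.\\[.05in]
\begin{tabular}{|c|c|c|l|}
\hline\hline
fields & multiplets & $[SU(N)_L]^3$ & \ electroweak states\\ \hline
$Q$ & $({\bf 3},F_{1/6})$ & $3$ & ${\bf 2}_{1/6},\ {\bf 1}_{1/6+z_a}$\\
$u^c,\ d^c,\ J^c_a$ & $(\bar{\bf 3},{\rm singlets})$ & $0$ &
${\bf 1}_{-2/3},\ {\bf 1}_{1/3},\ {\bf 1}_{-1/6-z_a}$\\
$L$ & $({\bf 1},\bar F_{-1/2})$ & $-1$ & ${\bf 2}_{-1/2},\ {\bf 1}_{-1/2-z_a}$\\
$e^c,\ \ell^c_a$ & $({\bf 1},{\rm singlets})$ & $0$ &
${\bf 1}_1,\ {\bf 1}_{1/2+z_a}$\\
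$E$ & $({\bf 1},\Lambda^2F)$ & $N-4$ &
${\bf 1}_0,\ {\bf 2}_{z_a},\ {\bf 1}_{z_a+z_b}\ (a<b)$\\
$H_a$ & $({\bf 1},\bar F_{-z_a})$ & $-(N-2)$ &
${\bf 2}_{-z_a},\ {\bf 1}_{-z_a-z_b}$ (all $a,b$)\\
$S_{ab}=S_{ba}$ & $({\bf 1},{\rm singlets})$ & $0$ &
${\bf 1}_{z_a+z_b}\ (a\le b)$\\ \hline
Total & & 0 & \\
\hline\hline
\end{tabular}
\end{center}

With coupling constants suppressed, the Yukawa terms are
\beq \label{yuk}
{\cal L}=\sum_a\Big(J^c_a\,\Phi_a^\dagger Q+\ell^c_a\,L\Phi_a
+E^{ij}H_{a,i}\Phi^\dagger_{a,j}\Big)+\sum_{a,b}S_{ab}\,H_a\Phi_b
+\Big[u^c\,\Phi_1'^\dagger Q+e^c\,L\Phi'_1\Big]+{\rm h.c.}
\eeq
The bracket is included when $z_1=\frac12$. It completes the top sector of
Ref.~\cite{KS} and gives the charged lepton a coupling of the same form.

\medskip\noindent{\bf Theorem 3.} {\it Let $N\ge3$, with any $z_a$ in
Eq.~(\ref{F}).
\begin{enumerate}
\item[(a)] The spectrum of Table II is standard and anomaly free, with total
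$SU(N)_L$ index $2N$. For generic couplings, Eq.~(\ref{yuk}) leaves exactly one
SM family and one neutral singlet massless before electroweak breaking. It
generates no quadratically divergent Higgs potential at one loop.
\item[(b)] Take any standard anomaly free spectrum with one family. Suppose its
extra $SU(2)_L$ non-singlets all become massive, before electroweak breaking,
through gauge invariant masses and renormalizable couplings to color singlet
scalars in the defining representation. Then its total $SU(N)_L$ index is at
least $2N$.
\end{enumerate}}

\noindent{\it Proof of (a).} The last column of Table~II is one family plus
vectorlike states, so the Lemma applies. The index is
$3+1+(N-2)+(N-2)=2N$.

Let $f_a$ be the VEV of $\Phi_a$, and let $\alpha$ be a doublet index. The
first two terms of Eq.~(\ref{yuk}) give mass to the weak singlets in $Q$ and
$L$. The third pairs $E^{\alpha a}$ with $H_{a,\alpha}$, and the fourth pairs
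$S_{aa}$ with $H_{a,a}$. For $a<b$, the fields $(E^{ab},S_{ab})$ pair with
$(H_{a,b},H_{b,a})$. At unit couplings their mass matrix is
\[
\begin{pmatrix}-f_a&f_b\\ f_b&f_a\end{pmatrix},
\]
which is nonsingular. The bracket only changes which combinations of
$(u^c,J_1^c)$ and $(e^c,\ell^c_1)$ stay light. What remains is one SM family
and the neutral state $E^{\alpha\beta}$.

The one-loop quadratic divergence is proportional to
$\Tr\,{\cal M}^\dagger{\cal M}$, where ${\cal M}$ is the field dependent mass
matrix. Each block of ${\cal M}$ joining two multiplets is linear in a single
scalar. By gauge invariance its squared norm is a multiple of the squared norm
of that scalar, which is constant. \hfill$\square$

\medskip\noindent{\it Proof of (b).} The total index equals the $SU(2)_L$
index. The SM doublets contribute 4. The massive states form a real
representation of $SU(2)_L$, and so contribute an even number. Suppose then
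that the total is at most $2N-2$.

We suppress $X$ charges. The nontrivial irreducible representations of $SU(N)$
with index below $2N$ are known~\cite{AVE}. Up to conjugation, they are $F$,
$\Lambda^2F$ and $S^2F$, with indices $1$, $N-2$ and $N+2$, and $\Lambda^3F$
for $N=6,7,8$, with indices $6,10,15$.

For $N=3$ there is room only for one quark triplet and one lepton triplet of
$SU(3)_L$. The anomaly is $\pm3\pm1\ne0$.

Let $N\ge4$. Two multiplets can share a mass term only if their $N$-alities add
up to $0$ or $\pm1$ modulo $N$. In particular, $F$ cannot pair with $F$.

Since $3(N-2)+1>2N-2$, the colored multiplets use only $F$, $\bar F$ and
singlets. Their massive doublets come equally from $F$ and $\bar F$, and their
massless doublets form one color triplet. Their anomaly is therefore $\pm3$.

The color singlets must then have anomaly $\mp3$ and index at most $2N-5$. This
leaves room for at most one multiplet $R$ other than $F$, $\bar F$ and
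singlets. We go through the cases, up to conjugation.
\begin{itemize}
\item There is no $R$. The same pairing argument gives anomaly $\pm1$.
\item $R=\Lambda^2F$ with $N=4$, or $R=\Lambda^3F$ with $N=6$. Then $R$ has no
anomaly, and at most one $F$ or $\bar F$ fits beside it. For $N=7,8$ the index
of $\Lambda^3F$ is too large.
\item $R=S^2F$, which needs $N\ge7$. Its weak triplet could pair only with
itself, and $N$-ality forbids this.
\item $R=\Lambda^2F$ with $N\ge5$, together with $p$ copies of $F$ and $q$
copies of $\bar F$, where $p+q\le N-3$. The anomaly $N-4+p-q$ is at least $-1$,
so it must equal 3, and $q=p+N-7$. For $N=5$ this forces $p=2$ and $q=0$, and
the doublets in both $F$'s stay massless. For $N\ge6$, the $N-2+p$ doublets in
$R$ and the $F$'s can pair only with the $q$ doublets in the $\bar F$'s. At
least five stay massless.
\end{itemize}
Each case contradicts the hypotheses. \hfill$\square$

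\medskip
Table~III shows the cancellation in full for the $SU(4)_L$ model of Kaplan and
Schmaltz, which has $z=(\frac12,\frac12)$.

\begin{center}\small
Table III. One family of the $SU(3)_C\times SU(4)_L\times U(1)_X$ model. The
third entry of each multiplet is $X$.\\[.05in]
\begin{tabular}{|c|r|r|r|r|r|}
\hline\hline
multiplets & $U(1)$-grav. & $[SU(4)_L]^3$ & $[SU(4)_L]^2U(1)$ &
$[SU(3)_C]^2U(1)$ & $144\,[U(1)]^3$\\ \hline
$({\bf 3},{\bf 4},5/12)$ & $5$ & $3$ & $5/4$ & $5/3$ & $125$\\
$3\,(\bar{\bf 3},{\bf 1},-2/3)$ & $-6$ & & & $-2$ & $-384$\\
$(\bar{\bf 3},{\bf 1},1/3)$ & $1$ & & & $1/3$ & $16$\\
$3\,({\bf 1},\bar{\bf 4},-3/4)$ & $-9$ & $-3$ & $-9/4$ & & $-729$\\
$({\bf 1},{\bf 6},1/2)$ & $3$ & $0$ & $1$ & & $108$\\
$6\,({\bf 1},{\bf 1},1)$ & $6$ & & & & $864$\\ \hline
Total & 0 & 0 & 0 & 0 & 0\\
\hline\hline
\end{tabular}
\end{center}

\section{Some implications for flavor physics}

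In the spectra of Ref.~\cite{K}, the third quark family transforms differently
from the first two. The heavy neutral gauge bosons then generically change
flavor at tree level. Theorem~3 shows that anomaly cancellation does not
require this for any $N$.

With three copies of Table~II, all quark doublets lie in identical multiplets
and all antiquarks are $SU(N)_L$ singlets. The neutral gauge couplings of the
light quarks are thus family universal until electroweak breaking mixes them
with the heavy quarks. The price is $N-2$ vectorlike pairs of lepton doublets
per family. Down quark masses can come from $d^c\,\Phi_a'^\dagger Q$ if some
$z_a=-\frac12$. Otherwise they need the higher dimensional operator
$d^c\,\epsilon\,Q\,\Phi'_1\Phi_1\cdots\Phi_{N-2}$, as the $b$ mass does in
Ref.~\cite{K}. We have not studied the precision constraints on these models.

Three limits on Theorem~1 should be stated. First, color is not enlarged.
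Second, when $Y$ lies in the semisimple part, the leptons built in part (b)
have integer charges but need not be standard. Part (c) holds whatever the
leptons are, and the spectra of part (a) and of the tables are standard. Third,
when $3\mid d$ and $9\mid m$, the theorem leaves the smallest positive allowed
$n$ as either $d$ or $3d$. In that case the embedding has already tripled the
quarks before anomalies are considered.

The usual route to three families has two steps: anomaly cancellation gives a
multiple of three, and asymptotic freedom of QCD excludes six or more. For
$SU(N)_L\times U(1)_X$ the first step depends on restricting the
representations. It becomes independent of them exactly when $9\mid m$, as for
$SU(9)_L\times SU(9)_R$, and Theorem~2(b) then rules out the second step. A
derivation of exactly three families along these lines must therefore include a
further principle that selects the multiplets.

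\end{document}
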